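\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hd}{\widehat{\delta}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title[Connes spectra for locally compact quantum groups]{Connes spectra for locally compact quantum group coactions and crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define a Connes spectrum and a strong Connes spectrum for coactions of an arbitrary locally compact quantum group on a C*-algebra, and prove that they characterize primeness and simplicity of the reduced crossed product. They are computed from hereditary subalgebras of the stabilized algebra. For a class containing the compact quantum groups, the duals of locally compact groups and the groups with relatively compact conjugacy classes, we show that the invariant hereditary subalgebras of the algebra itself suffice, and that the strong spectrum is full exactly when every ideal of the crossed product is induced. These results extend theorems of Olesen--Pedersen, Kishimoto, Gootman--Lazar--Peligrad and Dumitru--Peligrad. For the Heisenberg group, invariant hereditary subalgebras do not suffice, even after stabilization.
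\end{abstract}

\section{Introduction}

The spectrum introduced by Connes \cite{connes} for abelian group actions on von Neumann algebras was carried over to C*-algebras by Olesen and Pedersen \cite{op}, who used it to decide when a crossed product is prime. Kishimoto \cite{kishimoto} found the stronger invariant that decides simplicity. Gootman, Lazar and Peligrad \cite{glp} proved both theorems for compact groups, and Dumitru and Peligrad \cite{dp} proved them for compact quantum groups. Fixed point algebras of compact groups are studied further in \cite{peligrad}, and a spectrum for group coactions appears in \cite{katayama}. For discrete groups there are now criteria of a different nature, in terms of injective envelopes, stabilizers or averaging \cite{gu,kks,bk,akn}. We know of no spectral criterion covering all locally compact groups, let alone all locally compact quantum groups.

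In this paper we give one. For every locally compact quantum group $G$ and every coaction $\delta$ on a C*-algebra $B$, we define a stable Connes spectrum and a stable strong Connes spectrum (Definitions \ref{defconnes} and \ref{defstrong}). We prove that $B\times_\delta G$ is prime, respectively simple, if and only if $B$ is $G$-prime, respectively $G$-simple, and the corresponding spectrum is full (Theorems \ref{prime} and \ref{simple}). No amenability, regularity, exactness or separability is assumed. For abelian groups these are the classical spectra.

The stable spectra use hereditary subalgebras of the stabilization of $B$ that need not be invariant. The classical definitions use only invariant hereditary subalgebras of $B$. We show that the classical form of both theorems holds for the quantum groups of type FC (Definition \ref{deffc}), a class that contains all the cases in \cite{op,kishimoto,glp,dp}. For this class we also remove the hypotheses on $B$ and determine what fullness of the spectra means for the ideals of the crossed product (Theorems \ref{regularideals} and \ref{allideals}). For compact groups, Theorem \ref{allideals} is known; see \cite{glp,phillips}. In Section \ref{limits} we show that the classical form is false for general $G$.

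Reformulating simplicity in terms of the dual coaction is a formal step, familiar for groups from \cite{gl,ln}. The new part is Section \ref{sep}, where we recover the ideals of the crossed product from hereditary subalgebras. The use of small neighborhoods of the trivial representation in Proposition \ref{keyfc} is modelled on the abelian arguments of \cite{op,kishimoto}.

\section{Preliminaries}

Tensor products are minimal, and ideals are closed and two-sided. Representations are nondegenerate and are extended to multipliers. We write $[X]$ for the closed linear span of $X$ and $I^\perp$ for the annihilator of an ideal $I$. We write $\pi\prec\pi'$ if $\ker\pi'\subseteq\ker\pi$.

Let $G=(A,\Delta)$ be a reduced locally compact quantum group \cite{kv}, acting on $L^2=L^2(G)$. Let $V\in M(\hA\otimes A)$ be its right regular representation \cite{bs}. For normal functionals $\mu$ and $\omega$ put
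\[
\widehat\mu=(\id\otimes\mu)(V),\qquad a_\omega=(\omega\otimes\id)(V).
\]
These elements are dense in $\hA$ and in $A$ respectively. The antipode $S=R\tau_{-i/2}$ satisfies $S(a_\omega)=(\omega\otimes\id)(V^*)$. With $\hD(y)=V^*(1\otimes y)V$, the pair $(\hA,\hD)$ is again a locally compact quantum group, and $(\hD\otimes\id)(V)=V_{13}V_{23}$.

By a representation of $G$ we mean a representation of $\hA$. The identity representation on $L^2$ is denoted by $\lambda$. Tensor products are given by $\pi\odot\pi'=(\pi\otimes\pi')\hD$. They preserve $\prec$, and $\pi\odot\lambda$ is a multiple of $\lambda$.

A coaction on a C*-algebra $B\neq0$ is an injective nondegenerate $*$-homomorphism $\delta:B\to M(B\otimes A)$ with $(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$ and $[\delta(B)(1\otimes A)]=B\otimes A$. The crossed product is
\[
D=B\times_\delta G=[\delta(B)(1\otimes\hA)]\subseteq M(B\otimes K(L^2)).
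\]
We regard $B$ and $\hA$ as subalgebras of $M(D)$, so that $D=[B\hA]=[\hA B]$. The \emph{slices} of an element $d$ of $D$ or of $B$ are the elements $(\id\otimes\omega)(d)$, $\omega\in B(L^2)_*$. They belong to $B$, and the slices of the elements of $D$ span a dense subspace of $B$.

The dual coaction $\hd(d)=V_{23}^*(\delta\otimes\id)(d)V_{23}$ satisfies $\hd(by)=(b\otimes1)\hD(y)$ and $\hd(D)(1\otimes\hA)\subseteq D\otimes\hA$. For a representation $\sigma$ of $D$ on $H$ and a representation $\pi$ of $G$, put $\sigma\odot\pi=(\sigma\otimes\pi)\hd$. With $U_\sigma=(\sigma\otimes\id)(V)$, the formula for $\hd$ gives
\begin{equation}\label{fell}
(\sigma\odot\lambda)(d)=U_\sigma^*\,(\sigma|_B\otimes\id)(d)\,U_\sigma\qquad(d\in M(D)).
\end{equation}
We call $\sigma$ \emph{open} if $\ker\sigma=I^\perp$ for some ideal $I$ of $D$. For an ideal $I$, the subrepresentation of $\sigma$ on $[\sigma(I)H]$ is denoted by $\sigma^I$. If $\ker\sigma=I_1^\perp$, then $\ker\sigma^I=(I\cap I_1)^\perp$. So $\sigma^I$ is open whenever $\sigma$ is.

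A hereditary C*-subalgebra $C\subseteq B$ is \emph{invariant} if it contains the slices of its elements. The set of these subalgebras is denoted by $\mathcal H^\delta(B)$. The algebra $B$ is \emph{$G$-prime} if nonzero invariant ideals have nonzero products. It is \emph{$G$-simple} if $0$ and $B$ are its only invariant ideals.

\begin{lemma}\label{inv}
Let $\sigma$ be a representation of $D$ on $H$.
\begin{itemize}
\item[(1)] If $C\in\mathcal H^\delta(B)$, then $H_C=[\sigma(C)H]$ is invariant under $\sigma(\hA)$.
\item[(2)] Let $Q$ be a projection commuting with $\sigma(\hA)$, and let $\mathcal L=\{b\in B:\sigma(b)Q=0\}$. For $d$ in $D$ or in $B$, we have $(\sigma\odot\lambda)(d)(Q\otimes1)=0$ if and only if all slices of $d$ lie in $\mathcal L$. Moreover $\mathcal L\cap\mathcal L^*\in\mathcal H^\delta(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $c\in C$, \eqref{fell} shows that all slices of $U_\sigma(\sigma(c)\otimes1)U_\sigma^*$ lie in $\sigma(C)$. Hence $U_\sigma(H_C\otimes L^2)\subseteq H_C\otimes L^2$. So $H_C$ is invariant under the operators $\sigma(\widehat\mu)$.

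(2) The first assertion follows from \eqref{fell}, because $Q\otimes1$ commutes with $U_\sigma$. For $b\in B$ we have $(\sigma\odot\lambda)(b)=\sigma(b)\otimes1$. So the closed left ideal $\mathcal L$ contains the slices of its elements, and then so does $\mathcal L\cap\mathcal L^*$.
\end{proof}

We write $\sigma_C$ for the representation of $G$ on $H_C$. Note that $(\sigma\odot\pi)_C=\sigma_C\odot\pi$. Taking $Q=1$, we see that $J_\sigma=\ker(\sigma|_B)$ is an invariant ideal and that
\begin{equation}\label{kerind}
\ker(\sigma\odot\lambda)=\{d\in D:\text{ all slices of $d$ lie in }J_\sigma\}.
\end{equation}
Let $J$ be an invariant ideal of $B$. By Lemma \ref{inv}(1), the support in $D^{**}$ of the right ideal $[JD]=[J\hA]$ is central. So $[JD]$ is an ideal. We denote it by $J\times_\delta G$ and call such ideals \emph{induced}.

\begin{remark}\label{remcompact}
For groups, invariance has its usual meaning. For compact $G$, \cite{dp} requires $[\delta(C)(1\otimes A)]=C\otimes A$. This makes no difference. Let $C\in\mathcal H^\delta(B)$, and let $C^\delta$ be its image under the faithful expectation onto the fixed point algebra. Then $C_1=[C^\delta BC^\delta]\subseteq C$ is invariant in the sense of \cite{dp}, and faithfulness gives $H_{C_1}=H_C$ in every representation of $D$. Similarly, a nonzero invariant ideal $J$ contains the nonzero ideal $[BJ^\delta B]$, which is invariant in the sense of \cite{dp}.
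\end{remark}

Suppose now that $\hA$ has a character $\iota$ with $(\iota\otimes\id)(V)=1$. This is the trivial representation; for a group it exists exactly in the amenable case. It is a unit for $\odot$. A \emph{neighborhood} of $\iota$ is an ideal $N$ of $\hA$ with $\iota(N)\neq0$. Finite intersections of neighborhoods are neighborhoods, and $\iota\prec\pi$ if and only if $\pi$ annihilates no neighborhood.

\begin{lemma}\label{induced}
Assume that $\iota$ exists, and let $\sigma$ be a representation of $D$.
\begin{itemize}
\item[(1)] $\ker(\sigma\odot\lambda)=J_\sigma\times_\delta G$, and this is the largest induced ideal in $\ker\sigma$.
\item[(2)] If $\sigma$ is open, so is $\sigma\odot\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Clearly $\sigma\odot\lambda$ annihilates $J_\sigma\times_\delta G$. Let $\theta$ be a representation with kernel $J_\sigma\times_\delta G$. Then $J_\sigma\subseteq J_\theta$, so \eqref{kerind} gives $\theta=\theta\odot\iota\prec\theta\odot\lambda\prec\sigma\odot\lambda$. This proves the equality. Finally, $J\times_\delta G\subseteq\ker\sigma$ holds if and only if $J\subseteq J_\sigma$.

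(2) Let $I$ be an induced ideal and $\theta$ a faithful representation of $D$. Then $\theta\odot\lambda$ is faithful, and $(\theta\odot\lambda)^I=\theta^I\odot\lambda$. So $I^\perp=\ker(\theta^I\odot\lambda)$ is induced, by (1). Now take $I=\ker(\sigma\odot\lambda)$. The ideal $I^{\perp\perp}$ is induced, and it lies in $\ker\sigma$ because $\sigma$ is open. By (1), $I^{\perp\perp}=I$.
\end{proof}

\begin{definition}\label{deffc}
$G$ is \emph{of type FC} if $\iota$ exists and, for all $y\in\hA$ and $r>0$, there is a neighborhood $N$ of $\iota$ such that $\|(y-\iota(y)1)n\|\le r\|n\|$ for all $n\in N$.
\end{definition}

\begin{remark}\label{examples}
The following are of type FC.

(1) Compact quantum groups. Take $N=\mathbb Cp_\iota$, where $p_\iota$ is the support of $\iota$.

(2) Quantum groups with $\hA$ commutative, that is, the duals of locally compact groups. These include the abelian groups.

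(3) Semidirect products $K\rtimes T$, where an abelian group $T$ acts on a compact quantum group $K$ by automorphisms. The support of the trivial representation of $K$ is a central multiplier that cuts $\hA$ down to $C_0(\widehat T)$. An example is $SU_q(2)\rtimes\mathbb R$, formed with the scaling group.

(4) Locally compact groups whose conjugacy classes are relatively compact. By Robertson's theorem (see \cite{liukkonen}), such a group has a compact normal subgroup with quotient $\mathbb R^n\times G_0$, where $G_0$ is discrete with finite conjugacy classes. As in (3), it suffices to treat $G_0$. For a finite union $F$ of conjugacy classes, $z=\sum_{s\in F}(1-\lambda_s)^*(1-\lambda_s)$ is central. The ideal generated by $(r^2-z)_+$ is then a neighborhood on which $\|1-\lambda_s\|\le r$ for all $s\in F$.

Conversely, a group of type FC has relatively compact conjugacy classes. Given $t$, there is a neighborhood $N$ with $\|\lambda_t-1\|\le1/2$ on $[NL^2]$. The same bound holds for all conjugates of $t$, while the coefficients of $\lambda$ vanish at infinity.
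\end{remark}

\section{Hereditary subalgebras and weak containment}\label{sep}

In this section we show in two ways that hereditary subalgebras detect weak containment of representations of $D$. The first way works for every $G$.

Let $\K$ be the algebra of compact operators on $L^2\otimes\ell^2$, and let $\lambda_\infty=\lambda\otimes1$. If $\sigma$ is a representation of $D$ on $H$, then $\K\otimes B$ acts on $L^2\otimes\ell^2\otimes H$ by $\id\otimes\sigma$, and $G$ acts there by $\lambda_\infty\odot\sigma|_{\hA}$. For groups and compact quantum groups, these pairs are the covariant representations of the usual stabilization of $\delta$.

For a hereditary C*-subalgebra $C\subseteq\K\otimes B$, let $\Sigma(\sigma,C)\subseteq\hA^*$ be the weak* closed convex hull of the states
\[
y\mapsto\langle(\lambda_\infty\odot\sigma|_{\hA})(y)\zeta,\zeta\rangle,
\]
where $\zeta$ runs over the unit vectors in the essential subspace of $C$. When $G$ is a group, this is a set of positive definite functions on $G$. When the essential subspace is invariant, it records exactly the support of the corresponding subrepresentation.

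For $f\in\hA$ and a normal functional $\omega$, put $\omega*f=(\omega\otimes\id)\hD(f)$. Let $\omega_\eta$ be the state given by a unit vector $\eta\in L^2$. Let $\varphi$ be the right Haar weight of $\hA$, and $\mathfrak m_\varphi$ the span of the positive elements of finite weight. The weight $\varphi$ is faithful, and it is bounded exactly when $\hA$ is unital. In that case we normalize it to be a state and put $E=(\id\otimes\varphi)\hd$. This is a positive contraction $D\to B$ with $E(byb')=\varphi(y)bb'$.

\begin{lemma}\label{dense}
Let $x\in D$ be self-adjoint. If $\hA$ is unital, assume that $E(x)=0$. Then $x$ is a norm limit of elements
\begin{equation}\label{form}
z=\sum_{k=1}^n b_k^*(\omega_{\eta_k}*f)b_k ,
\end{equation}
where $f\in\hA$ is self-adjoint, $b_k\in B+\mathbb C1$, and $\sum_kb_k^*b_k=M1$ for some $M>0$.
\end{lemma}

\begin{proof}
Fix $r>0$.

\emph{Step 1.} We find a self-adjoint $f\in\hA$ and a map $T(y)=\sum_jc_j(\omega_j*y)c_j'$, a finite sum with $c_j,c_j'\in B$, such that $\|x-T(f)\|<r$.

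Since $D=[B\hA B]$, we can choose a finite sum with $\|x-\sum_jc_j\widehat{\mu_j}c_j'\|<r$, where $\mu_j=\langle\,\cdot\,\zeta_j,\zeta_j'\rangle$. Put $\mu_0=\sum_j\langle\,\cdot\,\zeta_j,\zeta_j\rangle$ and $g(t)=(1+t^2)^{-1}$. Define normal functionals on $A''$ by
\[
\mu=\int_{\mathbb R}g(t)\,\mu_0\circ\tau_t\,dt,\qquad
\mu^\sharp=\int_{\mathbb R}g(t+i/2)\,\mu_0\circ R\circ\tau_t\,dt .
\]
Shifting the contour gives $\mu(S(a))=\mu^\sharp(a)$ on the domain of $S$. Since $\mu$ is positive and $S(a_\omega)=(\omega\otimes\id)(V^*)$, it follows that $\widehat\mu^{\,*}=\widehat{\mu^\sharp}$. So $f=\widehat\nu$ is self-adjoint, where $\nu=\mu+\mu^\sharp$. Also $\operatorname{Re}g(t+i/2)>0$, so $\operatorname{Re}\nu(a)\ge\mu(a)$ for $a\ge0$.

Suppose that $v\in A''$ satisfies $\nu(av)=0$ for all $a\in A$. Then $\nu(v^*v)=0$ by normality. Hence $\mu(v^*v)=0$, so $\mu_0(v^*v)=0$, and so $\mu_j(v)=0$ for all $j$. By the Hahn--Banach theorem, each $\mu_j$ is a norm limit in $(A'')_*$ of functionals $\nu(a_\omega\,\cdot\,)$. Finally,
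\[
\omega*f=(\omega\otimes\id\otimes\nu)(V_{13}V_{23})=\widehat{\nu(a_\omega\,\cdot\,)} .
\]
So each $\widehat{\mu_j}$ can be approximated by an element $\omega_j*f$, which completes Step 1.

\emph{Step 2.} We arrange that $f\in\mathfrak m_\varphi$, $\varphi(f)=0$ and $\|x-T(f)\|<2r$. If $\varphi$ is unbounded, its kernel in $\mathfrak m_\varphi$ is dense and $*$-closed, so a small perturbation of $f$ will do. If $\hA$ is unital, replace $f$ by $f-\varphi(f)1$. This replaces $T(f)$ by $T(f)-E(T(f))$, which is within $2r$ of $x$ because $E(x)=0$.

By right invariance, for every $\psi\in\hA^*$ the element $(\id\otimes\psi)\hD(f)$ lies in $\mathfrak m_\varphi$ and has weight $\psi(1)\varphi(f)=0$. Since $\varphi$ is faithful,
\begin{equation}\label{zero}
(\id\otimes\psi)\hD(f)\ge0\quad\Longrightarrow\quad(\id\otimes\psi)\hD(f)=0 .
\end{equation}

\emph{Step 3.} Let $\mathcal C\subseteq D$ be the convex cone of all finite sums $\sum_kb_k^*(\omega_{\eta_k}*f)b_k$ with $b_k\in B$. Let $\psi\in D^*$ be hermitian and nonnegative on $\mathcal C$. For $b\in B$, the operator $(\id\otimes\psi(b^*\cdot b))\hD(f)$ is positive, so it is zero by \eqref{zero}. Polarization gives $\psi(c(\omega*f)c')=0$ for all $c,c'\in B$ and all $\omega$. In particular $\psi(T(f))=0$. By the Hahn--Banach theorem, the real part of $T(f)$ lies in the closure of $\mathcal C$. So some element $\sum_kb_k^*(\omega_{\eta_k}*f)b_k$ of $\mathcal C$ is within $3r$ of $x$.

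\emph{Step 4.} Choose $M>\|\sum_kb_k^*b_k\|$ and put $b_0=(M-\sum_kb_k^*b_k)^{1/2}$. There is a convex combination $\omega$ of vector states with $\|\omega*f\|<r/M$. Otherwise, separation would give $\psi\in\hA^*$ with $(\id\otimes\psi)\hD(f)\ge1$, contrary to \eqref{zero}. Adding $b_0(\omega*f)b_0$ gives an element of the form \eqref{form} within $4r$ of $x$.
\end{proof}

\begin{proposition}\label{keyall}
Let $G$ be any locally compact quantum group, and let $\theta,\sigma$ be representations of $D$. Then $\theta\prec\sigma$ if and only if $\Sigma(\theta,C)\subseteq\Sigma(\sigma,C)$ for every hereditary C*-subalgebra $C\subseteq\K\otimes B$.
\end{proposition}

\begin{proof}
For self-adjoint $f\in\hA$, put $f^s=(\lambda_\infty\otimes\id)\hD(f)\in M(\K\otimes D)$. Let $r\in\mathbb R$. The set $\Sigma(\sigma,C)$ lies in the half-space $\{\phi:\phi(f)\le r\}$ if and only if $(\id\otimes\sigma)(c^*(f^s-r)c)\le0$ for all $c\in C$. This condition passes from $\sigma$ to any $\theta\prec\sigma$. By the Hahn--Banach theorem, $\theta\prec\sigma$ implies the inclusions.

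Conversely, assume the inclusions. We may assume that $\theta\ne0$, and then $\sigma\neq0$. For self-adjoint $z\in M(D)$, let $m_\sigma(z)$ be the maximum of the spectrum of $\sigma(z)$. Let $z$ be as in \eqref{form}, and let $(e_k)$ be the standard basis of $\ell^2$. Then
\[
w=M^{-1/2}\sum_k\eta_k\otimes e_k\otimes b_k
\]
is an adjointable isometry from $B$ into the Hilbert module $L^2\otimes\ell^2\otimes B$, and $w^*f^sw=z/M$. Let $C$ be the corner of $\K\otimes B$ defined by $ww^*$. Its essential subspace in $\sigma$ is $wH$, so
\[
\sup\{\phi(f):\phi\in\Sigma(\sigma,C)\}=m_\sigma(z)/M .
\]
The same formula holds for $\theta$. Hence $m_\theta(z)\le m_\sigma(z)$. By continuity, $m_\theta(x)\le m_\sigma(x)$ for every $x$ as in Lemma \ref{dense}.

If $\hA$ is not unital, this applies to every positive $x\in\ker\sigma$ and gives $\theta(x)=0$.

Suppose that $\hA$ is unital. For positive $x\in\ker\sigma$ we have $m_\sigma(x-E(x))\le0$, and therefore $\theta(x)\le\theta(E(x))$. Let $P$ be the projection onto the essential subspace of $\theta(\ker\sigma)$. Take $x=d^{1/2}u_id^{1/2}$, where $d\in D_+$ and $(u_i)$ is an approximate unit of $\ker\sigma$. In the limit we get $P\theta(d)\le\theta(E(d))$. Now take $d=b^*yb$, where $y\in\hA_+$ and $b$ runs through an approximate unit of $B$. This gives $P\theta(y)\le\varphi(y)1$. Applying this also to $\|y\|-y$, we obtain $P\theta(y)=\varphi(y)P$.

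If $P\ne0$, the faithful state $\varphi$ is therefore multiplicative, so $\hA=\mathbb C$ and $D=B$. But then $C=\K\otimes\ker\sigma$ has $\Sigma(\sigma,C)=\emptyset\neq\Sigma(\theta,C)$, a contradiction. So $P=0$, that is, $\theta\prec\sigma$.
\end{proof}

We now turn to type FC, where invariant subalgebras of $B$ can be used.

\begin{lemma}\label{cont}
Let $G$ be of type FC and let $D_0$ be a C*-algebra. Let $X\in M(D_0\otimes\hA)$ be positive, with $X(1\otimes\hA)\subseteq D_0\otimes\hA$ and $(\id\otimes\iota)(X)=0$. Then $(X-1)_+(D_0\otimes N)=0$ for some neighborhood $N$ of $\iota$.
\end{lemma}

\begin{proof}
Choose $e\in\hA$ with $\iota(e)=1$. The element $X(1\otimes e)$ of $D_0\otimes\hA$ is annihilated by $\id\otimes\iota$. So it is within $1/3$ of a finite sum $\sum_kd_k\otimes y_k$ with $\iota(y_k)=0$. Apply Definition \ref{deffc} to $e$ and to the $y_k$, and intersect the resulting neighborhoods. Since $X=X(1\otimes(1-e))+X(1\otimes e)$, we obtain $N$ such that $\|X(1\otimes n)\|\le\|n\|$ for all $n\in N$. Thus $X$ acts on the ideal $D_0\otimes N$ with norm at most $1$.
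\end{proof}

\begin{proposition}\label{keyfc}
Let $G$ be of type FC and let $\sigma$ be a representation of $D$. Let $x\in\ker\sigma$ be positive, and let $I$ be the ideal generated by $(x-1)_+$. There is $C\in\mathcal H^\delta(B)$ such that:
\begin{itemize}
\item[(1)] $\iota\not\prec\sigma_C$;
\item[(2)] $\iota\prec\theta_C$ for every representation $\theta$ of $D$ with $\iota\prec\theta^I|_{\hA}$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma \ref{cont} to $X=(\sigma\otimes\id)\hd(x)$. We get a neighborhood $N$ such that
\begin{equation}\label{one}
(\sigma\odot\lambda)(I)(1\otimes P)=0,
\end{equation}
where $P$ is the projection onto $[NL^2]$. This projection commutes with $\hA$.

Let $\kappa$ be the subrepresentation of $\lambda$ on $(1-P)L^2$. Choose a positive $y\in N$ with $\iota(y)=2$. The element $Y=(\id\otimes\kappa)\hD(y)$ satisfies $(\iota\otimes\id)(Y)=\kappa(y)=0$. By Lemma \ref{cont} with the legs interchanged, $(Y-1)_+(N_2\otimes\kappa(\hA))=0$ for some neighborhood $N_2$. The ideal $N_1$ generated by $(y-1)_+$ is also a neighborhood, and
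\begin{equation}\label{two}
\hD(N_1)(N_2\otimes(1-P))=0 .
\end{equation}
Let $d\in I$, $n_1\in N_1$ and $n_2\in N_2$. By \eqref{two} and then \eqref{one},
\[
(\sigma\odot\lambda)(dn_1)(\sigma(n_2)\otimes1)
=(\sigma\odot\lambda)(d)(1\otimes P)\,(\sigma\otimes\id)\big(\hD(n_1)(n_2\otimes1)\big)=0 .
\]

Put $\mathcal L=\{b\in B:\sigma(b)\sigma(N_2)=0\}$ and $C=\mathcal L\cap\mathcal L^*$. Apply Lemma \ref{inv}(2), with $Q$ the projection onto $[\sigma(N_2)H]$. It shows that $C$ is invariant and that all slices of the elements $dn_1$ lie in $\mathcal L$. Clearly $\sigma_C(N_2)=0$, which proves (1).

Suppose that $\iota\not\prec\theta_C$. Then $\theta(C)\theta(N_3)=0$ for some neighborhood $N_3$. Since $\mathcal L^*\mathcal L\subseteq C$, also $\theta(\mathcal L)\theta(N_3)=0$. Lemma \ref{inv}(2), now applied to $\theta$, gives
\[
(\theta\otimes\id)\big(\hd(dn_1)(n_3\otimes1)\big)=0\qquad(d\in I,\ n_1\in N_1,\ n_3\in N_3).
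\]
Applying $\id\otimes\iota$, we get $\theta(dn_1n_3)=0$. So $\theta^I$ annihilates the neighborhood $N_1\cap N_3=[N_1N_3]$. This proves (2).
\end{proof}

\section{Connes spectra and prime crossed products}

Since $\hA$ need not be of type I, we take a spectrum to be a class of representations of $G$, not necessarily irreducible.

\begin{definition}\label{defconnes}\hfill
\begin{itemize}
\item[(1)] The \emph{stable Connes spectrum} $\Gamma_s(\delta)$ consists of those $\pi$ for which
\[
\Sigma(\sigma\odot\pi,C)\subseteq\Sigma(\sigma,C)
\]
for every open $\sigma$ and every hereditary C*-subalgebra $C\subseteq\K\otimes B$.
\item[(2)] Assume that $\iota$ exists. For $C\in\mathcal H^\delta(B)$, let $Sp(\delta|_C)$ consist of those $\pi$ for which
\[
\iota\prec\sigma_C\odot\pi\ \Longrightarrow\ \iota\prec\sigma_C
\]
for every open $\sigma$. The \emph{Connes spectrum} is $\Gamma(\delta)=\bigcap_{C\in\mathcal H^\delta(B)}Sp(\delta|_C)$.
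\end{itemize}
\end{definition}

These classes are closed under weak containment; for $\Gamma_s$ this follows from Proposition \ref{keyall}. We call a spectrum \emph{full} if it contains $\lambda$, and hence every representation of $G$. The next lemma relates our definition to that of \cite{dp}.

\begin{lemma}\label{compare}
Let $G$ be compact. The irreducible members of $\Gamma(\delta)$ form the Connes spectrum of \cite[Definition 3.1]{dp}, and $\Gamma(\delta)$ is full if and only if it contains all irreducible representations.
\end{lemma}

\begin{proof}
By Remark \ref{remcompact}, it suffices to consider subalgebras $C$ that are invariant in the sense of \cite{dp}. Then $D_C=C\times_\delta G$ is hereditary in $D$. For irreducible $\beta$, let $p_\beta\in\hA$ be its central support, and put $I_\beta=[D_Cp_\beta D_C]$. For irreducible $\alpha$, we have $\iota\prec\sigma_C\odot\alpha$ if and only if $\sigma(I_{\overline\alpha})\ne0$.

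The annihilator ideals of $D_C$ are the intersections with $D_C$ of those of $D$. Hence $\alpha\in Sp(\delta|_C)$ if and only if $I_{\overline\alpha}\subseteq I_\iota^{\perp\perp}$. The corner $p_{\overline\alpha}D_Cp_{\overline\alpha}$ is full in $I_{\overline\alpha}$. So this inclusion says that $[p_{\overline\alpha}D_Cp_\iota D_Cp_{\overline\alpha}]$ is essential in that corner, which is the definition in \cite{dp}. The last assertion holds because $\iota\prec\sigma_C\odot\lambda$ implies $\iota\prec\sigma_C\odot\alpha$ for some irreducible $\alpha$.
\end{proof}

When $\iota$ exists, call $\delta$ \emph{saturated} if $\iota\prec\sigma|_{\hA}$ for every nonzero representation $\sigma$ of $D$. For compact $G$, this is the usual condition that $p_\iota$ be full in $D$.

\begin{proposition}\label{identify}\hfill
\begin{itemize}
\item[(1)] For every $G$, we have $\pi\in\Gamma_s(\delta)$ if and only if $\sigma\odot\pi\prec\sigma$ for every open $\sigma$.
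\item[(2)] Let $G$ be of type FC. Then $\Gamma_s(\delta)\subseteq\Gamma(\delta)$, with equality if $\delta$ is saturated. For every $\delta$, $\Gamma(\delta)$ is full if and only if $\Gamma_s(\delta)$ is full.
\end{itemize}
\end{proposition}

\begin{proof}
Part (1) is Proposition \ref{keyall}.

For (2), note that $\ker\sigma_C=\{y\in\hA:yCD\subseteq\ker\sigma\}$. So $\sigma\odot\pi\prec\sigma$ implies $\sigma_C\odot\pi\prec\sigma_C$. This gives $\Gamma_s(\delta)\subseteq\Gamma(\delta)$.

Suppose that $\pi\in\Gamma(\delta)$, but that $\theta=\sigma\odot\pi\not\prec\sigma$ for some open $\sigma$. Choose a positive $x\in\ker\sigma$ with $\|\theta(x)\|>1$, and let $I$ be the ideal generated by $(x-1)_+$. Then $\theta^I\ne0$. We must have
\begin{equation}\label{obst}
\iota\not\prec\theta^I|_{\hA}.
\end{equation}
Indeed, otherwise Proposition \ref{keyfc} gives $C$ with $\iota\prec\sigma_C\odot\pi$ and $\iota\not\prec\sigma_C$, contrary to $\pi\in\Gamma(\delta)$.

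If $\delta$ is saturated, \eqref{obst} is impossible. It is also impossible if $\pi=\lambda$. In that case $\theta$ is open by Lemma \ref{induced}, so $\theta^I$ is open. The representation $(\theta^I)_B\odot\lambda$ is a nonzero multiple of $\lambda$, so it weakly contains $\iota$. Since $\lambda\in Sp(\delta|_B)$, we get $\iota\prec\theta^I|_{\hA}$.
\end{proof}

For an abelian group, part (1) says that a character lies in $\Gamma_s(\delta)$ if and only if the corresponding dual automorphism $\beta$ maps every annihilator ideal into itself. Equivalently, $I\cap\beta(I)\neq0$ for every nonzero ideal $I$. This is the description of the Connes spectrum given in \cite{op}.

We can now extend \cite[Theorem 3.4]{dp} to all locally compact quantum groups.

\begin{theorem}\label{prime}
For any locally compact quantum group $G$, the following are equivalent:
\begin{itemize}
\item[(1)] $B\times_\delta G$ is prime.
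\item[(2)] $B$ is $G$-prime and $\Gamma_s(\delta)$ is full.
\end{itemize}
If $G$ is of type FC, they are also equivalent to:
\begin{itemize}
\item[(3)] $B$ is $G$-prime and $\Gamma(\delta)$ is full.
\end{itemize}
\end{theorem}

\begin{proof}
Let $D$ be prime. If $J_1,J_2$ are invariant ideals with $J_1J_2=0$, then
\[
(J_1\times_\delta G)(J_2\times_\delta G)\subseteq[DJ_1J_2D]=0,
\]
so one of them is zero. Every open representation of $D$ is zero or faithful. So $\lambda\in\Gamma_s(\delta)$ by Proposition \ref{identify}(1).

Conversely, let $\Gamma_s(\delta)$ be full, and suppose that $I$ and $I^\perp$ are both nonzero. Let $\sigma_1$ and $\sigma_2$ have kernels $I^\perp$ and $I^{\perp\perp}$. They are open and not faithful. Since $\sigma_i\odot\lambda\prec\sigma_i$, the representations $\sigma_i\odot\lambda$ are not faithful either. By \eqref{kerind}, the invariant ideals $J_{\sigma_1}$ and $J_{\sigma_2}$ are nonzero. But $J_{\sigma_1}J_{\sigma_2}D\subseteq I^\perp\cap I^{\perp\perp}=0$, so $B$ is not $G$-prime.

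The equivalence with (3) is Proposition \ref{identify}(2).
\end{proof}

The next result needs no assumption on $B$.

\begin{theorem}\label{regularideals}
Let $G$ be of type FC. Then $\Gamma(\delta)$ is full if and only if $I^\perp$ is induced for every ideal $I$ of $B\times_\delta G$.
\end{theorem}

\begin{proof}
By Proposition \ref{identify}, $\Gamma(\delta)$ is full if and only if $\ker\sigma\subseteq\ker(\sigma\odot\lambda)$ for every open $\sigma$. By Lemma \ref{induced}(1), this inclusion holds if and only if $\ker\sigma$ is induced.
\end{proof}

\section{Strong Connes spectra and simple crossed products}

\begin{definition}\label{defstrong}
The \emph{stable strong Connes spectrum} $\widetilde\Gamma_s(\delta)$, the classes $\widetilde{Sp}(\delta|_C)$ and the \emph{strong Connes spectrum} $\widetilde\Gamma(\delta)$ are defined as in Definition \ref{defconnes}, with $\sigma$ running over all representations of $D$.
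\end{definition}

For compact $G$, the proof of Lemma \ref{compare} now gives the condition $I_{\overline\alpha}\subseteq I_\iota$. This says that $[p_{\overline\alpha}D_Cp_\iota D_Cp_{\overline\alpha}]=p_{\overline\alpha}D_Cp_{\overline\alpha}$. So the irreducible members of $\widetilde\Gamma(\delta)$ form the strong Connes spectrum of \cite[Definition 4.1]{dp}, and fullness again has the same meaning.

\begin{proposition}\label{identifystrong}\hfill
\begin{itemize}
\item[(1)] For every $G$, we have $\pi\in\widetilde\Gamma_s(\delta)$ if and only if $\sigma\odot\pi\prec\sigma$ for every representation $\sigma$ of $D$.
\item[(2)] Let $G$ be of type FC. Then $\widetilde\Gamma_s(\delta)\subseteq\widetilde\Gamma(\delta)$, with equality if $\delta$ is saturated. For every $\delta$, $\widetilde\Gamma(\delta)$ is full if and only if $\widetilde\Gamma_s(\delta)$ is full.
\end{itemize}
\end{proposition}

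\begin{proof}
Part (1) is Proposition \ref{keyall}. The inclusion in (2), and the equality for saturated $\delta$, are proved as in Proposition \ref{identify}, with $\sigma$ arbitrary. Finally, if $\widetilde\Gamma(\delta)$ is full, then $\lambda\in\widetilde{Sp}(\delta|_B)$, which says that $\delta$ is saturated.
\end{proof}

For an abelian group, the characters in $\widetilde\Gamma_s(\delta)$ are those whose dual automorphism maps every ideal into itself. Up to the sign convention for the dual action, this is Kishimoto's spectrum \cite[Lemma 3.4]{kishimoto}.

The following theorem extends \cite[Theorem 4.4]{dp}.

\begin{theorem}\label{simple}
For any locally compact quantum group $G$, the following are equivalent:
\begin{itemize}
\item[(1)] $B\times_\delta G$ is simple.
\item[(2)] $B$ is $G$-simple and $\widetilde\Gamma_s(\delta)$ is full.
\end{itemize}
If $G$ is of type FC, they are also equivalent to:
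\begin{itemize}
\item[(3)] $B$ is $G$-simple and $\widetilde\Gamma(\delta)$ is full.
\end{itemize}
\end{theorem}

\begin{proof}
Let $D$ be simple. If $J$ is a nonzero invariant ideal, then $[J\hA]=D$. So all slices of elements of $D$ lie in $J$, and $J=B$. Every nonzero representation of $D$ is faithful, so $\lambda\in\widetilde\Gamma_s(\delta)$ by Proposition \ref{identifystrong}(1).

Conversely, assume (2), and let $\sigma$ be a nonzero representation of $D$. Then $J_\sigma\ne B$, so $J_\sigma=0$. By \eqref{kerind}, $\sigma\odot\lambda$ is faithful. Since $\sigma\odot\lambda\prec\sigma$, the representation $\sigma$ is faithful. Thus $D$ is simple.

The equivalence with (3) is Proposition \ref{identifystrong}(2).
\end{proof}

\begin{theorem}\label{allideals}
Let $G$ be of type FC. Then $\widetilde\Gamma(\delta)$ is full if and only if every ideal of $B\times_\delta G$ has the form $J\times_\delta G$ for an invariant ideal $J$ of $B$.
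\end{theorem}

\begin{proof}
By Proposition \ref{identifystrong}, fullness means that $\ker\sigma\subseteq\ker(\sigma\odot\lambda)$ for every $\sigma$. Apply Lemma \ref{induced}(1).
\end{proof}

\section{Stability under tensor products}

For compact quantum groups, closure of the spectra under tensor products is proved in \cite[Section 5]{dp} by computations with spectral subspaces. Our descriptions give the following directly.

\begin{proposition}
For every $G$, the classes $\Gamma_s(\delta)$ and $\widetilde\Gamma_s(\delta)$ are closed under tensor products. If $\iota$ exists, so are $\widetilde{Sp}(\delta|_C)$ and $\widetilde\Gamma(\delta)$.
\end{proposition}

\begin{proof}
If $\sigma\odot\pi\prec\sigma$ and $\sigma\odot\pi'\prec\sigma$, then $\sigma\odot\pi\odot\pi'\prec\sigma\odot\pi'\prec\sigma$. By Propositions \ref{identify}(1) and \ref{identifystrong}(1), this proves the first assertion.

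Let $\pi,\pi'\in\widetilde{Sp}(\delta|_C)$, and suppose that $\iota\prec\sigma_C\odot\pi\odot\pi'$. The condition for $\pi'$, applied to $\sigma\odot\pi$, gives $\iota\prec\sigma_C\odot\pi$. The condition for $\pi$ then gives $\iota\prec\sigma_C$.
\end{proof}

\section{Invariant subalgebras do not suffice in general}\label{limits}

One might hope that condition (3) of Theorems \ref{prime} and \ref{simple} works for every amenable group, perhaps after stabilizing. It does not. The next example rules out every criterion that depends only on the quasi-equivalence classes of the representations $\sigma_C$, with $C$ invariant.

\begin{proposition}\label{heis}
Let $G$ be the three-dimensional real Heisenberg group, and let $T$ be a noncentral one-parameter subgroup. Let $G$ act by translation on $B_1=C_0(G)$ and $B_2=C_0(G/T)$.
\begin{itemize}
\item[(1)] Both algebras are $G$-simple. The crossed product of $B_1$ is simple, and that of $B_2$ is not prime.
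\item[(2)] For every action Morita equivalent to either of these, every nonzero $\sigma_C$ is quasi-equivalent to $\lambda$. In particular, $\Gamma$ and $\widetilde\Gamma$ are full for all these actions.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Both actions are transitive. By the imprimitivity theorem, the crossed products are Morita equivalent to $\mathbb C$ and to $C^*(T)=C_0(\mathbb R)$.

(2) Let $B$ carry such an action. Its primitive ideal space $X$ is equivariantly homeomorphic to $G$ or to $G/T$. Identify the center $Z$ of $G$ with $\mathbb R$. In both cases, exponential coordinates give a continuous function $k:X\to\mathbb R$ with $k(z\cdot x)=z+k(x)$ for $z\in Z$.

By the Dauns--Hofmann theorem, the functions $e^{isk}$ form a strictly continuous group of central unitary multipliers of $B$. They preserve $H_C$, and together with $\sigma_C|_Z$ they satisfy the Weyl relations. By the Stone--von Neumann theorem, $\sigma_C|_Z$ is a multiple of the regular representation of $Z$. By the same theorem, any nonzero representation of $G$ with this property is quasi-equivalent to the direct integral of the Schr\"odinger representations with respect to Lebesgue measure. So it is quasi-equivalent to $\lambda$.
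\end{proof}

Among amenable discrete groups, type FC is exactly the range of the equality in Proposition \ref{identifystrong}(2).

\begin{proposition}
Let $G$ be an amenable discrete group. Then $\widetilde\Gamma(\delta)=\widetilde\Gamma_s(\delta)$ for every saturated action $\delta$ if and only if all conjugacy classes of $G$ are finite.
\end{proposition}

\begin{proof}
Sufficiency follows from Remark \ref{examples}(4) and Proposition \ref{identifystrong}.

For necessity, let $\delta=\operatorname{Ad}\lambda$ on $K(\ell^2G)$. Its crossed product is $K(\ell^2G)\otimes C^*(G)$, and the representations of this algebra are $\sigma=\id\otimes\rho$, where $\rho$ is a representation of $G$. An invariant hereditary subalgebra $C$ corresponds to a subrepresentation $\kappa$ of $\lambda$, and $\sigma_C=\kappa\odot\rho$. In particular, $\delta$ is saturated.

Let $G_0$ be the subgroup of elements with finite conjugacy class, and let $\pi$ be the regular representation of $G/G_0$. The central support $z$ of $\kappa$ lies in $\lambda(G_0)''$. So the normal extension of $\lambda\odot\pi$ to $\lambda(G)''$ sends $z$ to $z\otimes1$. It follows that $\kappa\odot\pi\prec\kappa$. Thus $\sigma_C\odot\pi\prec\sigma_C$ for all $\sigma$ and $C$, and $\pi\in\widetilde\Gamma(\delta)$.

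If $\pi\in\widetilde\Gamma_s(\delta)$, then Proposition \ref{identifystrong}(1) with $\rho=\iota$ gives $\pi\prec\iota$. This means that $G=G_0$.
\end{proof}

Proposition \ref{heis} shows that noninvariant subalgebras are needed in the general form of Theorems \ref{prime} and \ref{simple}. We have not determined whether the stabilization is also needed, that is, whether arbitrary hereditary subalgebras of $B$ itself would suffice for every $G$.

\end{document}
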